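\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parallel insurance lines with arbitrary risks]{Parallel insurance lines with simultaneous arrivals\\ and arbitrary, unordered risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider insurance lines that receive claims at the epochs of a common renewal process. The claims may depend on each other and on the preceding inter-arrival time. For two lines, Badila, Boxma and Resing expressed the transform of the joint survival function as a product of Wiener-Hopf factors. They assumed that the input has a rational transform and that the claims are ordered.

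We remove both assumptions and allow any number of lines. For two lines the transform is their product, suitably extended, times an explicit series of iterated Cauchy integrals. The corresponding series for the survival function gives upper and lower bounds in turn, and it is finite exactly when the lines are ordered after rescaling. For any number of lines we obtain a geometrically convergent formula, with explicit error bounds and no moment conditions, which also covers the time of ruin and the deficit.

Under a second-moment condition the rate of convergence is uniform in the safety loadings. An exactly solved example shows that without ordering no algebraic formula exists in general, even for rational input.
\end{abstract}

\maketitle

\section{Introduction}

We determine the probability that $d$ insurance lines with simultaneous claim arrivals all survive forever. The joint distribution of an inter-arrival time and the $d$ claims that follow it is arbitrary. By duality, this probability is also the stationary waiting time distribution of $d$ parallel single-server queues with a common arrival stream.

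Most exact results for such models rest on an ordering of the lines. Avram et al.~\cite{APP} treat proportional reinsurance, and Badescu et al.~\cite{BCR} add claims that affect one line only. Badila et al.~\cite{BBRW} handle any number of lines with ordered claims and Poisson arrivals. For L\'evy processes with ordered components, product formulas are given by D\c ebicki, Dieker and Rolski~\cite{DDR}; see also Kella and Boxma~\cite{KB}. The work closest to ours is that of Badila, Boxma and Resing~\cite{BBR}, who consider two lines with renewal arrivals and claims correlated with the inter-arrival times. Their Theorem~2 gives the Laplace-Stieltjes transform (LST) of the survival function as a product of Wiener-Hopf factors, provided that
\begin{itemize}
\item[(R)] the joint transform of the inter-arrival time and the two claims is rational, and
\item[(O)] the first claim is a.s.\ at least as large as the second, each being divided by its premium rate.
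\end{itemize}

Condition (O) is the serious restriction. It fails, for instance, for independent exponential claims. Without it, the case of two lines and Poisson arrivals has been solved through boundary value problems; see Cohen~\cite{Cohen} and the account in \cite{BBRW}. Laguerre expansions are also available in that case \cite{ACLW}. We know of no Wiener-Hopf formula for unordered claims with general renewal arrivals, or for three or more lines with general claims.

The present paper needs neither (R) nor (O). For two lines, Theorem~\ref{thm:two} gives the LST in the form
\[
\psi(s)=\psi_0(s)\,\bigl(1-\varphi_1(s)+\varphi_2(s)-\cdots\bigr).
\]
Here $\psi_0$ is an explicit product, which is the formula of \cite{BBR} when (R) and (O) hold. Each $\varphi_k$ is obtained from two explicit functions by finitely many multiplications and Cauchy integrals. The series converges geometrically whenever both lines have positive safety loading, however heavy the tails are. Theorem~\ref{thm:d} gives a geometrically convergent formula for every $d$.

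Our method is to remove the ruin events of the individual lines in turn, as in Schwarz's alternating method. The idea is classical. For the exit of a one-dimensional walk from an interval, see Kemperman~\cite{Kem} and Kadankov and Kadankova~\cite{KK}. For quarter-plane Toeplitz operators, half-plane inverses yield an inverse up to a compact error \cite{Strang,DH}. The one-line ingredients are the Spitzer-Baxter identities \cite{Spitzer,Feller,GS}. What we add is a contraction estimate that holds for every walk drifting to $-\infty$, a starting measure that makes the product formula the leading term, and a nesting of the iteration that converges in every dimension.

Section~\ref{sec:model} describes the model. Section~\ref{sec:hit} introduces hitting operators, and Section~\ref{sec:alt} derives the alternating recursion. In Section~\ref{sec:WH} we express the recursion through Wiener-Hopf factors and prove the two theorems. Section~\ref{sec:ex} recovers the ordered case and solves an unordered example whose transform has infinitely many poles. The Appendix shows that the rate of convergence does not deteriorate in heavy traffic.

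\section{Model description}\label{sec:model}

Let $(A_n,B_n^{(1)},\dots,B_n^{(d)})$, $n\ge1$, be i.i.d.\ non-negative random vectors, with $d\ge2$. At time $t_n=A_1+\dots+A_n$, line $i$ pays the claim $B_n^{(i)}$. It earns premium at rate $c^{(i)}>0$ and starts with capital $c^{(i)}u_i$. Put
\[
X_n^{(i)}:=B_n^{(i)}/c^{(i)}-A_n,\qquad S_n:=X_1+\dots+X_n,\qquad S_0:=0 .
\]
Our $X_n$ has the opposite sign to that in \cite{BBR}. We omit the index $n$ for generic variables. Inequalities, maxima and positive parts of vectors are taken componentwise. The scaled reserve at time $t_n$ is $u-S_n$, so the first ruin of any line is caused by claim number $N(u):=\inf\{n\ge0:S_n\not\le u\}$.

To include the time of ruin, fix $z\in(0,1]$ and $\lambda\ge0$, and kill the walk at step $n$ with probability $1-ze^{-\lambda A_n}$. Let $\zeta\in\{1,2,\dots,\infty\}$ be the step at which it is killed. The killed walk $(S_n)_{n<\zeta}$ has the possibly defective step distribution
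\[
\mu(\de x):=\E\bigl[ze^{-\lambda A};\,X\in\de x\bigr].
\]
With $M:=\sup_{0\le n<\zeta}S_n$, the objects of study are
\[
F(u):=\Prob(M\le u)=1-\E\bigl[z^{N(u)}e^{-\lambda t_{N(u)}};\,N(u)<\infty\bigr],
\qquad \psi(s):=\E e^{-s\cdot M}.
\]
For $z=1$ and $\lambda=0$, $F$ is the joint survival function and $\psi$ is the transform studied in \cite{BBR}. We write $\|\cdot\|$ for the total variation norm of a measure, the supremum norm of a function, and the norm of an operator on bounded Borel functions. The following is assumed throughout.

\begin{Assumption}[Net profit]\label{ass}
Either $\|\mu\|<1$, or $S_n^{(i)}\to-\infty$ a.s.\ for every $i$.
\end{Assumption}

The safety loading conditions $\E B^{(i)}<c^{(i)}\E A$ are sufficient. The assumption excludes only trivial cases. Indeed, if $\|\mu\|=1$ and $S^{(i)}_n$ does not drift to $-\infty$, then either $X^{(i)}=0$ a.s.\ and line $i$ can be deleted, or $\limsup_n S_n^{(i)}=\infty$ and $F\equiv0$.

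For $x\ge0$ let $\tau_i(x):=\inf\{n<\zeta:S^{(i)}_n>x\}$, with $\inf\emptyset=\infty$. Rates of convergence will be expressed in terms of
\begin{equation}\label{eq:r}
r:=\max_{2\le k\le d}\ \sup_{x\ge0}\ \Prob\Bigl(\tau_k(x)<\infty,\ \min_{j<k}S^{(j)}_{\tau_k(x)}<0\Bigr).
\end{equation}
For $d=2$, we let $r'$ be the same quantity with the two lines interchanged.

Note that $\Prob(M^{(i)}>0)<1$. Otherwise $S^{(i)}$ would have infinitely many strict ascending ladder epochs before $\zeta$, contrary to Assumption~\ref{ass}. Consequently,
\begin{equation}\label{eq:rless}
r,\ r'\le\max_i\Prob(M^{(i)}>0)<1 .
\end{equation}
If $X^{(1)}\ge\dots\ge X^{(d)}$ a.s., then $r=0$. Thus $r$ measures the extent to which the ordering fails.

\section{Hitting operators}\label{sec:hit}

For a Borel set $C\subset\R^d$ and $u\in\R^d$, let $\sigma_C:=\inf\{0\le n<\zeta:u-S_n\in C\}$. For bounded Borel $f$, define
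\[
P_Cf(u):=\E\bigl[f(u-S_{\sigma_C});\,\sigma_C<\infty\bigr],\qquad Q_C:=I-P_C .
\]
The operator $P_C$ is positive, $\|P_C\|\le1$ and $\|Q_C\|\le2$. The function $P_Cf$ equals $f$ on $C$ and depends only on the restriction of $f$ to $C$. In particular, $Q_Cf$ vanishes on $C$, and $Q_Cf=f$ if $f$ vanishes on $C$.

\begin{Lemma}\label{lem:absorb}
If $C\subset C'$, then $Q_CQ_{C'}=Q_{C'}Q_C=Q_{C'}$.
\end{Lemma}

\begin{proof}
We have $P_CP_{C'}=P_C$, because $P_{C'}f=f$ on $C$. We have $P_{C'}P_C=P_C$ by the strong Markov property at $\sigma_{C'}\le\sigma_C$. Now expand the two products.
\end{proof}

Line $i$ is ruined in the half-space $C_i:=\{u:u_i<0\}$. We abbreviate $P_{C_i}$ and $Q_{C_i}$ to $P_i$ and $Q_i$, and put $D:=C_1\cup\dots\cup C_d$. Then
\begin{equation}\label{eq:FQ}
F=Q_D1 .
\end{equation}
More generally, $P_Dw(u)=\E[z^{N}e^{-\lambda t_N}w(u-S_N);N<\infty]$, with $N=N(u)$, is the expected discounted penalty at ruin. Our task is to construct $Q_D$ from $Q_1,\dots,Q_d$.

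\section{An alternating recursion}\label{sec:alt}

Let $C$ and $C'$ be Borel sets. Write $C^{k}:=C$ for even $k$ and $C^k:=C'$ for odd $k$. For bounded Borel $f$, define
\begin{equation}\label{eq:T}
T_0:=Q_{C'}f,\qquad T_{k+1}:=P_{C^k}T_k,\qquad F_k:=\sum_{j=0}^k(-1)^jT_j .
\end{equation}
Also put
\[
p:=\sup_{u\in C'\setminus C}\Prob(\sigma_C<\infty,\ u-S_{\sigma_C}\notin C'),\qquad
p':=\sup_{u\in C\setminus C'}\Prob(\sigma_{C'}<\infty,\ u-S_{\sigma_{C'}}\notin C).
\]

\begin{Proposition}\label{prop:alt}
For $n\ge1$ we have $F_{2n-1}=(Q_CQ_{C'})^nf$. For $k\ge0$,
\begin{equation}\label{eq:rem}
F_k-Q_{C\cup C'}f=(-1)^kP_{C\cup C'}\bigl(1_{C^k}T_k\bigr),
\qquad
\|1_{C^k}T_k\|\le p^{\lceil k/2\rceil}(p')^{\lfloor k/2\rfloor}\|T_0\| .
\end{equation}
\end{Proposition}

\begin{proof}
We first show by induction that
\begin{equation}\label{eq:ind}
F_k=(-1)^kT_k\ \text{ on }C^k,\qquad F_k=0\ \text{ on }C^{k+1}.
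\end{equation}
This is clear for $k=0$. If it holds for $k$, then $P_{C^k}F_k=(-1)^kT_{k+1}$, and so $F_{k+1}=Q_{C^k}F_k$. Hence $F_{k+1}$ vanishes on $C^k=C^{k+2}$. On $C^{k+1}$ it equals $(-1)^{k+1}T_{k+1}$, since $F_k$ vanishes there. This proves \eqref{eq:ind}, and also the formula for $F_{2n-1}$.

We have just seen that $F_k$ arises from $f$ by applying $Q_{C'}$ and $Q_C$ alternately. Lemma~\ref{lem:absorb} therefore gives $Q_{C\cup C'}F_k=Q_{C\cup C'}f$, that is, $F_k-Q_{C\cup C'}f=P_{C\cup C'}F_k$. By \eqref{eq:ind}, $F_k=(-1)^k1_{C^k}T_k$ on $C\cup C'$. The identity in \eqref{eq:rem} follows.

By \eqref{eq:ind}, every $T_k$ vanishes on $C\cap C'$. Let $k$ be odd and $u\in C'\setminus C$. In the expectation $T_k(u)=P_CT_{k-1}(u)$, only landing points outside $C'$ contribute. Hence $\|1_{C'}T_k\|\le p\,\|1_CT_{k-1}\|$. For even $k\ge2$, the same argument gives $\|1_{C}T_k\|\le p'\|1_{C'}T_{k-1}\|$.
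\end{proof}

The next lemma shows that in our setting the recursion always contracts.

\begin{Lemma}\label{lem:contract}
If $C=C_1\cup\dots\cup C_{k-1}$ and $C'=C_k$, with $2\le k\le d$, then $p'\le r$. If $d=2$, then also $p\le r'$.
\end{Lemma}

\begin{proof}
Let $u\in C\setminus C'$. Then $u_k\ge0$, $\sigma_{C'}=\tau_k(u_k)$, and $u_j<0$ for some $j<k$. If the landing point is outside $C$, then $S^{(j)}_{\tau_k(u_k)}\le u_j<0$. Now compare with \eqref{eq:r}. The second statement follows by symmetry.
\end{proof}

\section{Wiener-Hopf analysis of the recursion}\label{sec:WH}

Subsection~\ref{ss:prep} sets up the notation. In Subsection~\ref{ss:fact} we compute the operators $Q_i$ and choose the function $f$ from which the recursion starts. Subsections~\ref{ss:two} and~\ref{ss:d} contain the results for two lines and for $d$ lines.

\subsection{Preparations}\label{ss:prep}

We work in the Banach algebra of finite signed measures on $\R^d$. Products, inverses and exponentials refer to convolution, and the unit is the point mass $\delta$ at $0$. For such a measure $m$ and a bounded function $f$, write
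\[
\widehat m(s):=\int e^{-s\cdot x}m(\de x),\qquad [m](u):=m(\{x:x\le u\}),\qquad (m*f)(u):=\int f(u-x)\,m(\de x).
\]
Then $m*[m']=[mm']$.

Let $\Pi_im$ be the image of $m$ under the map that replaces $x_i$ by $x_i^+$. Put $\Pi:=\Pi_1\cdots\Pi_d$ and $\Pi_i^\perp:=I-\Pi_i$. Four properties follow directly from the definition:
\begin{itemize}
\item[(P1)] $[\Pi_im]=1_{\{u_i\ge0\}}[m]$.
\item[(P2)] $\Pi_im=m$ if $m$ is carried by $\{x_i\ge0\}$.
\item[(P3)] On measures carried by $\{x_i\le0\}$, the map $\Pi_i$ is multiplicative, and so commutes with $\exp$.
\item[(P4)] $\Pi_i(mm')=m\,\Pi_im'$ if $m$ is carried by $\{x_i=0\}$.
\end{itemize}

On transforms, $\Pi_i$ acts as the classical Cauchy integral in the $i$th variable. Suppressing the other variables, which may be taken imaginary, we have
\begin{equation}\label{eq:cauchy}
\widehat{\Pi_im}(s_i)=\frac12\,\widehat m(0)+\frac1{2\pi\mathrm i}\ \mathrm{p.v.}\!\int_{-\mathrm i\infty}^{\mathrm i\infty}\frac{s_i\,\widehat m(w)}{w(s_i-w)}\,\de w,\qquad \re s_i>0 .
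\end{equation}
For a point mass this is the residue theorem. The general case follows by integration, because the symmetrically truncated integrals are bounded uniformly in the position of the point mass. Values on $\re s_i=0$ are obtained by continuity.

Finally, $\widehat{\Pi m}(s)=s_1\cdots s_d\int_{u\ge0}e^{-s\cdot u}[m](u)\,\de u$ when all $\re s_i>0$. Therefore
\begin{equation}\label{eq:LST}
\bigl|\widehat{\Pi m}(s)\bigr|\le\Lambda(s)\,\|[m]\|,\qquad \Lambda(s):=\prod_{i=1}^d\frac{|s_i|}{\re s_i}.
\end{equation}

\subsection{The half-space factors}\label{ss:fact}

Let $\nu:=\sum_{n\ge1}\mu^n/n$. Denote by $\nu_i$ its restriction to $\{x_i>0\}$, and by $\nu_*$ its restriction to $\{x\not\le0\}$. Let $H_i$ be the defective distribution of the vector $S_{\tau_i(0)}$. The following lemma is classical in substance \cite{Spitzer,Feller,GS}. We include a proof of the form that we need.

\begin{Lemma}\label{lem:WH}
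The measure $\nu_i$ is finite, and $\kappa_i:=\exp(-\nu_i)=\delta-H_i$. For bounded Borel $f$ and finite signed $m$,
\begin{equation}\label{eq:Qi}
Q_if=\kappa_i^{-1}*\bigl(1_{\{u_i\ge0\}}(\kappa_i*f)\bigr),\qquad Q_i[m]=\bigl[\kappa_i^{-1}\,\Pi_i(\kappa_im)\bigr].
\end{equation}
\end{Lemma}

\begin{proof}
Suppose first that $\|\mu\|<1$, so that $\nu$ is finite and $\delta-\mu=\exp(-\nu)$. Let
\[
G:=\sum_{n\ge0}\Prob\bigl(n<\zeta\wedge\tau_i(0),\ S_n\in\cdot\,\bigr).
\]
Taking one more step gives $\delta+G\mu=G+H_i$. Hence $(\delta-H_i)\exp(\nu_i)=G\exp(\nu_i-\nu)$. The left side is $\delta$ plus a measure carried by $\{x_i>0\}$, and the right side is carried by $\{x_i\le0\}$. So the left side is $\delta$. In particular, $e^{-\|\nu_i\|}=1-\|H_i\|$.

If $\|\mu\|=1$, apply this to $t\mu$ and let $t\uparrow1$. The measures corresponding to $H_i$ and $\nu_i$ increase with $t$, and $\|H_i\|=\Prob(M^{(i)}>0)<1$. Thus $\nu_i$ is finite, and the identity passes to the limit in total variation.

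Let $L_0=0,L_1,\dots,L_J$ be the positions of the killed walk at the strict ascending ladder epochs of its $i$th coordinate. Since $\kappa_i^{-1}=\sum_kH_i^k$, the right side of the first formula in \eqref{eq:Qi}, evaluated at $u$, is
\[
\E\sum_{k=0}^J1_{\{L_k^{(i)}\le u_i\}}\bigl(f(u-L_k)-1_{\{k<J\}}f(u-L_{k+1})\bigr).
\]
This is $0$ if $u_i<0$. If $u_i\ge0$, it telescopes to $f(u)-P_if(u)$. The second formula follows from (P1).
\end{proof}

The transform $\widehat\kappa_i$ is the positive Wiener-Hopf factor of the kernel $1-\widehat\mu$ in the variable $s_i$, with the other variables as parameters. By Lemma~\ref{lem:WH}, $\nu_*$ is finite. We can therefore define two compound Poisson distributions,
\[
\pi_*:=\exp\bigl(\nu_*-\|\nu_*\|\delta\bigr),\qquad \pi_0:=\exp\bigl(\Pi\nu_*-\|\nu_*\|\delta\bigr).
\]
The transform of $\pi_0$ is
\begin{equation}\label{eq:psi0}
\psi_0(s):=\exp\Bigl\{\sum_{n\ge1}\frac1n\,\E\bigl[e^{-s\cdot S_n^+}-1;\,n<\zeta\bigr]\Bigr\}.
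\end{equation}
The next lemma allows us to replace the constant function in \eqref{eq:FQ}, which has no LST, by the distribution function of $\pi_*$.

\begin{Lemma}\label{lem:start}
$F=Q_D[\pi_*]$.
\end{Lemma}

\begin{proof}
Put $g:=1-[\pi_*]$. If $\|\mu\|<1$, then $(\delta-\mu)\pi_*=e^{-\|\nu_*\|}\exp(\nu_*-\nu)$. This measure is carried by $\{x\le0\}$ and has total mass $1-\|\mu\|$. So for $u\ge0$, both $(\delta-\mu)*[\pi_*]$ and $(\delta-\mu)*1$ equal $1-\|\mu\|$ at $u$. Consequently,
\[
g(u)=(\mu*g)(u),\qquad u\ge0 .
\]
For $\|\mu\|=1$, the same identity follows by applying it to $t\mu$ and letting $t\uparrow1$, since $\pi_*$ converges in total variation. Iteration gives
\[
g(u)=\E[g(u-S_{\sigma_D});\,\sigma_D\le n]+\E[g(u-S_n);\,n<\sigma_D\wedge\zeta].
\]
The last term tends to $0$ by Assumption~\ref{ass}, because $g(v)\to0$ as $\min_iv_i\to\infty$. Thus $Q_Dg=0$, and \eqref{eq:FQ} completes the proof.
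\end{proof}

\subsection{The main result}\label{ss:two}

In this subsection $d=2$. Let $\nu_{+-}$ and $\nu_{-+}$ be the restrictions of $\nu$ to the open quadrants $\{x_1>0>x_2\}$ and $\{x_1<0<x_2\}$. Put
\[
\alpha:=\exp(\nu_{+-}-\Pi\nu_{+-}),\qquad \beta:=\exp(\nu_{-+}-\Pi\nu_{-+}).
\]
Explicitly,
\[
\widehat\alpha(s)=\exp\Bigl\{\sum_{n\ge1}\frac1n\,\E\bigl[e^{-s\cdot S_n}-e^{-s_1S_n^{(1)}};\ S_n^{(1)}>0>S_n^{(2)},\ n<\zeta\bigr]\Bigr\},
\]
and $\widehat\beta$ is obtained by interchanging the lines. Define $\eta_0:=\beta$ and
\begin{equation}\label{eq:eta}
\eta_k:=\alpha\,\Pi_1^\perp\bigl(\alpha^{-1}\eta_{k-1}\bigr)\quad(k\text{ odd}),\qquad
\eta_k:=\beta\,\Pi_2^\perp\bigl(\beta^{-1}\eta_{k-1}\bigr)\quad(k\ge2\text{ even}).
\end{equation}
On transforms, each step consists of a division, one integral \eqref{eq:cauchy} and a multiplication.

\begin{Theorem}\label{thm:two}
Let $d=2$, and let $(A,B^{(1)},B^{(2)})$ have any distribution satisfying Assumption~\ref{ass}. For $\re s_1>0$ and $\re s_2>0$,
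\begin{equation}\label{eq:main}
\psi(s)=\psi_0(s)\Bigl(1+\sum_{k\ge1}(-1)^k\,\widehat{\Pi\eta_k}(s)\Bigr).
\end{equation}
The remainder of the series after term $k$ has modulus at most $e^{2\|\nu_*\|}\Lambda(s)(rr')^{\lfloor k/2\rfloor}$, where $rr'<1$.

Moreover, the functions $T_k=[\pi_0\eta_k]$ are non-negative, and $F=\sum_{k\ge0}(-1)^kT_k$. For all $k\ge0$ and all $u$,
\begin{equation}\label{eq:bracket}
0\le(-1)^k\Bigl(\sum_{j=0}^k(-1)^jT_j(u)-F(u)\Bigr)\le(rr')^{\lfloor k/2\rfloor}.
\end{equation}
\end{Theorem}

\begin{proof}
Outside the two open quadrants, $\nu_*$ is carried by $[0,\infty)^2$. Hence $\pi_*=\pi_0\alpha\beta$. The measure $\alpha$ is carried by $\{x_1\ge0\ge x_2\}$, and $\beta$ by $\{x_1\le0\le x_2\}$. By (P3),
\begin{equation}\label{eq:ab}
\Pi_2\alpha=\delta,\qquad \Pi_1\beta=\delta .
\end{equation}

Let $\nu'$ be the image under $\Pi$ of the restriction of $\nu$ to $\{x_1\le0<x_2\}$. Then
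\[
\pi_0\alpha=\exp\bigl(\nu_1+\nu'-\|\nu_*\|\delta\bigr).
\]
So $\pi_0\alpha$ is a probability measure, and it differs from $\kappa_1^{-1}$ by an invertible factor carried by $\{x_1=0\}$. By (P4), this factor cancels in \eqref{eq:Qi}. The same applies to $\pi_0\beta$ and $\kappa_2^{-1}$. For every finite signed $m$ we obtain
\begin{equation}\label{eq:Qab}
Q_1[\pi_0m]=\bigl[\pi_0\alpha\,\Pi_1(\alpha^{-1}m)\bigr],\qquad
Q_2[\pi_0m]=\bigl[\pi_0\beta\,\Pi_2(\beta^{-1}m)\bigr].
\end{equation}

Now run the recursion \eqref{eq:T} with $C=C_1$, $C'=C_2$ and $f=[\pi_*]$. By \eqref{eq:ab} and \eqref{eq:Qab}, we have $T_0=[\pi_0\beta]$, and then inductively $T_k=[\pi_0\eta_k]$. Since $\pi_0\beta$ is a probability measure, $0\le T_0\le1$. As $P_1$ and $P_2$ are positive, all $T_k$ are non-negative. Proposition~\ref{prop:alt} and Lemmas~\ref{lem:contract} and~\ref{lem:start} now give \eqref{eq:bracket}. Also, $rr'<1$ by \eqref{eq:rless}.

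To pass to transforms, let $\pi$ be the distribution of $M$, and put $m_k:=\sum_{j\le k}(-1)^j\eta_j-\pi_0^{-1}\pi$. Then $[m_k]=\pi_0^{-1}*(F_k-F)$ and $\|\pi_0^{-1}\|\le e^{2\|\nu_*\|}$. Hence
\[
\|[m_k]\|\le e^{2\|\nu_*\|}(rr')^{\lfloor k/2\rfloor}.
\]
The measure $\pi_0^{-1}\pi$ is carried by $[0,\infty)^2$, so it is fixed by $\Pi$, and its transform is $\psi/\psi_0$. Furthermore, $\Pi\eta_0=\delta$ by \eqref{eq:ab}. Applying \eqref{eq:LST} to $m_k$ proves \eqref{eq:main} and the bound on its remainder.
\end{proof}

We next bound the error made by keeping only $\psi_0$, and determine when the series stops. Put $a:=\|\nu_{+-}\|$ and $b:=\|\nu_{-+}\|$.

\begin{Proposition}\label{prop:stop}
We have
\begin{equation}\label{eq:second}
\|F-[\pi_0]\|\le2(e^{2a}-1)(e^{2b}-1).
\end{equation}
The following statements are equivalent, and they imply $\psi=\psi_0$.
\begin{itemize}
\item[(i)] $ab=0$.
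\item[(ii)] There are $\ell_1,\ell_2\ge0$, not both zero, such that $\ell_1X^{(1)}\ge\ell_2X^{(2)}$ a.s.\ or $\ell_1X^{(1)}\le\ell_2X^{(2)}$ a.s.
\item[(iii)] Some $T_k$ vanishes identically on $[0,\infty)^2$.
\end{itemize}
When they hold, $T_k=0$ for all $k\ge2$.
\end{Proposition}

\begin{proof}
Write $\alpha^{-1}\beta=\alpha^{-1}+(\beta-\delta)+m$, where $m:=(\alpha^{-1}-\delta)(\beta-\delta)$. By \eqref{eq:Qab}, \eqref{eq:ab} and (P2),
\[
F_1=Q_1[\pi_0\beta]=[\pi_0]+(\pi_0\alpha)*[\Pi_1m].
\]
Hence $\|F_1-[\pi_0]\|\le\|m\|\le(e^{2a}-1)(e^{2b}-1)$. Since $Q_DF_1=F$ and $Q_D[\pi_0]=[\pi_0]$, inequality \eqref{eq:second} follows. In particular, (i) implies $\psi=\psi_0$.

\emph{(i)$\Leftrightarrow$(ii).} If $\ell_1X^{(1)}\ge\ell_2X^{(2)}$ a.s., then $S_n$ satisfies the same inequality, so $b=0$. Conversely, suppose $b=0$, and let $O:=\{x_1<0<x_2\}$. If the convex hull of the support of $X$ met $O$, then so would a convex combination of support points with rational weights. Clearing denominators would give a sum of $n$ support points in the open cone $O$, and hence $\mu^n(O)>0$. So the convex hull is disjoint from $O$. Since $O$ is an open convex cone, there is a non-zero linear form that is non-positive on $O$ and non-negative on the hull. Such a form equals $\ell_1x_1-\ell_2x_2$ with $\ell_1,\ell_2\ge0$. The case $a=0$ is symmetric.

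\emph{(i)$\Rightarrow$(iii).} If $b=0$, then $\eta_1=\alpha\,\Pi_1^\perp\alpha^{-1}=0$ by (P2). If $a=0$, then $\eta_1=\beta-\delta$ and $\eta_2=\beta\,\Pi_2^\perp(\delta-\beta^{-1})=0$. In both cases $T_k=0$ for $k\ge2$.

\emph{(iii)$\Rightarrow$(i).} Suppose that $a,b>0$. We prove the following by induction on $k$, which rules out (iii). For every $L>0$ there is an $L'$ such that $T_k(v)>0$ whenever $v_1\ge-L$ and $v_2\ge L'$ (for even $k$), or $v_2\ge-L$ and $v_1\ge L'$ (for odd $k$).

For $k=0$, choose $h,K>0$ with $\nu(x_1<-h,\ 0<x_2<K)>0$. With positive probability, the compound Poisson law $\pi_0\beta$ has exactly $\lceil L/h\rceil$ jumps, all in this set. So $L'=\lceil L/h\rceil K$ will do.

Let $k$ be odd. Since $a>0$, there are $n\ge1$ and $h,K>0$ such that the event
\[
\bigl\{n<\zeta,\ \ S_n^{(1)}>h,\ \ S_n^{(2)}<-h,\ \ |S_j^{(i)}|\le K\text{ for }j\le n,\ i=1,2\bigr\}
\]
has positive probability. Let $v_1>0$ and $v_2\ge-L$. With positive probability, the first $\lfloor v_1/h\rfloor+1$ blocks of $n$ steps are all of this type. Then $\tau_1(v_1)$ falls in one of these blocks, and the number of that block exceeds $v_1/K$. The landing point $w=v-S_{\tau_1(v_1)}$ satisfies
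\[
w_1\ge-2K,\qquad w_2\ge-L+(v_1/K-1)h-K .
\]
For large $v_1$, the induction hypothesis gives $T_{k-1}(w)>0$. Therefore $T_k(v)=P_1T_{k-1}(v)>0$. The step to an even $k$ is symmetric and uses $b>0$.
\end{proof}

\subsection{An arbitrary number of lines}\label{ss:d}

For $d\ge3$ we nest the recursion, adding one line at a time. By \eqref{eq:rless}, we can fix an integer $n\ge2$ such that
\[
\chi:=3r^{\,n-1}\le\tfrac12 .
\]
Define
\begin{equation}\label{eq:V}
V_1:=Q_1,\qquad V_k:=\bigl(V_{k-1}^{4n}\,Q_k\bigr)^n\quad(2\le k\le d).
\end{equation}
Thus $V_d$ is a fixed finite product of the operators $Q_1,\dots,Q_d$. Replace each $Q_i$ in the product $V_d^{\,j}$ by the map
\[
m\mapsto\kappa_i^{-1}\,\Pi_i(\kappa_im),
\]
and let $\pi^{(j)}$ be the finite signed measure obtained by applying the result to $\pi_*$. Its transform is computed from $\widehat\pi_*$ and the factors $\widehat\kappa_i$ by finitely many multiplications, divisions and integrals \eqref{eq:cauchy}.

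\begin{Theorem}\label{thm:d}
For every $d\ge2$, every input distribution satisfying Assumption~\ref{ass}, and every $j\ge1$,
\begin{equation}\label{eq:opnorm}
\|V_d^{\,j}-Q_D\|\le\chi^j .
\end{equation}
Consequently,
\[
\|F-[\pi^{(j)}]\|\le\chi^j,\qquad
\bigl|\psi(s)-\widehat{\Pi\pi^{(j)}}(s)\bigr|\le\Lambda(s)\,\chi^j\quad(\re s_1,\dots,\re s_d>0).
\]
For every bounded Borel penalty $w$, the function $w-V_d^{\,j}w$ approximates the expected discounted penalty $P_Dw$ with uniform error at most $\chi^j\|w\|$.
\end{Theorem}

\begin{proof}
Put $R_k:=Q_{C_1\cup\dots\cup C_k}$. By Lemma~\ref{lem:absorb}, $R_k^2=R_k$ and $V_kR_k=R_kV_k=R_k$. Hence
\begin{equation}\label{eq:power}
V_k^{\,j}-R_k=(V_k-R_k)^j,\qquad j\ge1 .
\end{equation}
To prove \eqref{eq:opnorm}, it is therefore enough to show that $\|V_k-R_k\|\le\chi$ for every $k$. This holds for $k=1$. Assume that it holds for $k-1$.

Apply Proposition~\ref{prop:alt} with $C=C_1\cup\dots\cup C_{k-1}$ and $C'=C_k$. We have $p\le1$ and $\|T_0\|\le2\|f\|$, and $p'\le r$ by Lemma~\ref{lem:contract}. Thus
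\[
\|(R_{k-1}Q_k)^n-R_k\|\le2r^{\,n-1}=\tfrac23\chi .
\]
By \eqref{eq:power} and $\chi\le\frac12$, we also have $\|V_{k-1}^{4n}-R_{k-1}\|\le\chi^{4n}\le2\chi\,16^{-n}$. So the operators $V_{k-1}^{4n}Q_k$ and $R_{k-1}Q_k$ have norm at most $6$, and they differ in norm by at most $4\chi\,16^{-n}$. Their $n$th powers then differ by at most
\[
n\,6^{n-1}\cdot4\chi\,16^{-n}\le\tfrac14\chi .
\]
Adding the two estimates gives $\|V_k-R_k\|\le\chi$.

Finally, $V_d^{\,j}[\pi_*]=[\pi^{(j)}]$ by Lemma~\ref{lem:WH}. The remaining statements follow from Lemma~\ref{lem:start}, inequality \eqref{eq:LST} and the identity $P_D=I-Q_D$.
\end{proof}

\begin{Remark}
The bound on $r$ in \eqref{eq:rless} may approach $1$ as the safety loadings tend to zero. Proposition~\ref{prop:unif} in the Appendix shows that $r$ itself stays away from $1$, under a second-moment condition and with a suitable numbering of the lines. The number of operations needed for a given uniform accuracy in $F$ then remains bounded in heavy traffic.
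\end{Remark}

\section{Examples}\label{sec:ex}

The first example identifies the known product formulas as a special case. The second shows why they cannot extend to unordered claims.

\medskip\noindent\textbf{Example 1 (ordered lines).}
Suppose that $X^{(1)}\ge\dots\ge X^{(d)}$ a.s. We show that $\psi=\psi_0$. This is the random walk counterpart of the product formula in \cite{DDR}, and we do not regard it as new.

Put $\nu^{[k]}:=\Pi_1\cdots\Pi_k\nu_*$ and $\nu^{[0]}:=\nu_*$. By the ordering, $\nu_k$ is carried by $\{x_1,\dots,x_k>0\}$. So the restriction of $\nu^{[k-1]}$ to $\{x_k>0\}$ is $\nu_k$, and \eqref{eq:Qi} and (P3) give
\[
Q_k\bigl[\exp\nu^{[k-1]}\bigr]=\bigl[\exp\nu^{[k]}\bigr].
\]
Hence $Q_d\cdots Q_1[\pi_*]=[\pi_0]$. Applying $Q_D$ to both sides yields $F=[\pi_0]$.

For $d=2$, split the exponent in \eqref{eq:psi0} as
\[
\int\bigl(e^{-s_1x_1}-1\bigr)\nu_1(\de x)+\int\bigl(e^{-s\cdot x}-e^{-s_1x_1}\bigr)\nu_2(\de x).
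\]
This gives
\[
\psi(s_1,s_2)=\frac{\widehat\kappa_1(0,0)}{\widehat\kappa_1(s_1,0)}\;\frac{\widehat\kappa_2(s_1,0)}{\widehat\kappa_2(s_1,s_2)} .
\]
Under (R), and with $z=1$ and $\lambda=0$, this is Theorem~2 of \cite{BBR}. In the notation of that paper, $\widehat\kappa_1(s_1,0)=K^+_{pr}(s_1)$ and $\widehat\kappa_2(s_1,s_2)=\tilde K^+_{s_1}(s_1+s_2)$. The factors are then built from the roots of polynomials, so $\psi$ is an algebraic function.

\medskip\noindent\textbf{Example 2 (rational input without ordering).}
Take $d=2$, unit premium rates, $z=1$ and $\lambda=0$. Fix $\theta>1$, and let $\xi$ be a standard exponential variable. Let $A=\theta\xi$, and charge a claim of size $(1+\theta)\xi$ to one of the two lines, chosen by an independent fair coin. Then $X$ equals $(\xi,-\theta\xi)$ or $(-\theta\xi,\xi)$ with equal probabilities, and $\E X^{(i)}=(1-\theta)/2<0$. Condition (R) holds, because
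\[
\E e^{-q_0A-q_1B^{(1)}-q_2B^{(2)}}=\frac12\sum_{i=1}^2\frac1{1+\theta q_0+(1+\theta)q_i}.
\]
For $n\in\mathbb Z$, put
\[
y_n:=\frac{\theta^{n+1}+\theta^{-n}-\theta-1}{2(\theta^2-1)},\qquad
w_n:=(-1)^n\,\theta^{-n(n+1)/2}\,\frac{1+\theta^n}2 .
\]
Then $y_{-1-n}=y_n$, $0=y_0<y_1<\cdots\to\infty$, $w_{-n}=w_n$ and $1=w_0>|w_1|>|w_2|>\cdots$.

\begin{Proposition}\label{prop:ex}
In this model, for $u\ge0$ and $\re s_1,\re s_2>0$,
\[
F(u)=\sum_{n\in\mathbb Z}w_ne^{-y_nu_1-y_{n-1}u_2},\qquad
\psi(s)=\sum_{n\in\mathbb Z}\frac{w_n\,s_1s_2}{(s_1+y_n)(s_2+y_{n-1})}.
\]
For each $s_2>0$, the function $\psi(\cdot,s_2)$ extends meromorphically to $\mathbb C$ and has infinitely many poles. It is therefore not algebraic, and it satisfies no non-trivial linear differential equation with polynomial coefficients.
\end{Proposition}

The proof is a cancellation of boundary terms, as in the compensation approach of Adan, Wessels and Zijm~\cite{AWZ}. See \cite{HRT} for similar series for lattice walks.

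\begin{proof}
Put $e_n(u):=e^{-y_nu_1-y_{n-1}u_2}$ and $G:=\sum_nw_ne_n$. The series converges absolutely and uniformly on $u\ge0$. Direct substitution gives
\[
p_n:=1-y_n+\theta y_{n-1}=\frac{1+\theta^{-n}}2,\qquad q_n:=1-y_{n-1}+\theta y_n=\frac{1+\theta^n}2 .
\]
In particular, $1/p_n+1/q_n=2$. Hence, for $u\ge0$,
\begin{align*}
\E[e_n(u-X);\,X\le u]&=\frac{e_n(u)}2\Bigl(\int_0^{u_1}e^{-p_nt}\,\de t+\int_0^{u_2}e^{-q_nt}\,\de t\Bigr)\\
&=e_n(u)-\frac{e^{-(1+\theta y_{n-1})u_1-y_{n-1}u_2}}{2p_n}-\frac{e^{-y_nu_1-(1+\theta y_n)u_2}}{2q_n}.
\end{align*}
Multiply by $w_n$ and sum over $n$. The substitution $n\mapsto1-n$ preserves $y_{n-1}$ and reverses the sign of $w_n/p_n=(-1)^n\theta^{-n(n-1)/2}$. The substitution $n\mapsto-1-n$ preserves $y_n$ and reverses the sign of $w_n/q_n=(-1)^n\theta^{-n(n+1)/2}$. Both boundary sums therefore vanish, and $G(u)=\E[G(u-X);X\le u]$.

Iterating this identity gives $G(u)=\E[G(u-S_k);N(u)>k]$ for all $k$. The function $G$ is bounded, and $G(v)\to1$ as $\min(v_1,v_2)\to\infty$. Letting $k\to\infty$ yields $G=F$. The formula for $\psi$ follows by termwise integration.

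For $n\ge1$, only the terms with indices $n$ and $-1-n$ are singular at $s_1=-y_n$. The residue there is
\[
-y_ns_2\Bigl(\frac{w_n}{s_2+y_{n-1}}+\frac{w_{n+1}}{s_2+y_{n+1}}\Bigr).
\]
It is non-zero, since $|w_{n+1}|<|w_n|$ and $y_{n+1}>y_{n-1}$. Algebraic functions, and solutions of linear differential equations with polynomial coefficients, have only finitely many singular points.
\end{proof}

\section*{Conclusions}

The joint survival function can be constructed from half-space Wiener-Hopf factors for every input distribution and every number of lines, with a geometric error bound. For two lines, ordering up to rescaling is exactly the condition under which the series stops.

The general formula is a series and not a finite product. Example~2 shows that an algebraic formula such as that of \cite{BBR} is impossible once (O) is dropped, although particular unordered models can still have closed forms. For $d\ge3$, the length of the product \eqref{eq:V} grows exponentially with $d$, and we do not obtain alternating bounds like \eqref{eq:bracket}.

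\appendix
\section{Uniformity in the safety loadings}

Put $\varepsilon_i:=-\E X^{(i)}$. The ordering of the $\varepsilon_i$ required below is only a choice of numbering of the lines.

\begin{Proposition}\label{prop:unif}
Let $\mathcal P$ be a family of distributions of $X$ with $0<\varepsilon_1\le\dots\le\varepsilon_d$. Suppose that $|X|^2$ is uniformly integrable over $\mathcal P$, and that the eigenvalues of the covariance matrix of $X$ are bounded away from zero over $\mathcal P$. Then there is an $r_0<1$ such that $r\le r_0$ for all distributions in $\mathcal P$ and all $z$ and $\lambda$.
\end{Proposition}

\begin{proof}
Killing can only decrease $r$, so let $z=1$ and $\lambda=0$. Fix $k\in\{2,\dots,d\}$.

\emph{Step 1: high levels.} We claim that for every $K>0$ there are $x_0,c>0$ such that, throughout $\mathcal P$,
\begin{equation}\label{eq:high}
\Prob\Bigl(\tau_k(x)<\infty,\ \min_{j<k}S^{(j)}_{\tau_k(x)}<Kx\Bigr)\le1-c\qquad(x\ge x_0).
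\end{equation}
If not, this probability tends to $1$ along a sequence of distributions in $\mathcal P$ and levels $x\to\infty$. Kingman's inequality \cite{Kingman} states that $\E M^{(k)}\le\operatorname{Var}X^{(k)}/(2\varepsilon_k)$. So the probability is at most $\operatorname{Var}X^{(k)}/(2\varepsilon_kx)$. Hence $x\varepsilon_k$ stays bounded, and so does $x\varepsilon_j$ for every $j<k$. Along a subsequence, these numbers and the covariance matrices converge.

Uniform integrability implies the Lindeberg condition. By the invariance principle for triangular arrays, the first $k$ coordinates of $(x^{-1}S_{\lfloor x^2t\rfloor})_{0\le t\le1}$ converge weakly to a Brownian motion with drift and non-singular covariance. Consider the path whose $k$th coordinate is $2t$ and whose first $k-1$ coordinates are $(4K+4)t$. With positive probability, the Brownian motion is at uniform distance less than $1/4$ from this path in every coordinate. The same event for the rescaled walks therefore has probability bounded away from zero, far enough along the subsequence.

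On this event, $\tau_k(x)\le x^2$ and $\tau_k(x)/x^2>3/8$. For $j<k$ it follows that
\[
S^{(j)}_{\tau_k(x)}>\bigl(\tfrac38(4K+4)-\tfrac14\bigr)x>Kx .
\]
So the probability in \eqref{eq:high} cannot tend to $1$, which proves the claim.

\emph{Step 2: all levels.} There is an $h>0$ such that $\Prob(X^{(k)}<-h)\ge2h$ throughout $\mathcal P$. Otherwise, uniform integrability would give $\E(X^{(k)})^-\to0$ along some sequence in $\mathcal P$. Since $\E X^{(k)}<0$, it would follow that $X^{(k)}\to0$ in $L^1$, and hence in $L^2$. This contradicts the lower bound on the variance. By tightness, there is then an $L$ such that
\[
\Prob(X^{(k)}<-h,\ |X|\le L)\ge h\quad\text{throughout }\mathcal P .
\]

Take $K:=L/h$ in Step~1, put $l:=\lceil x_0/h\rceil$, and let $x\ge0$. With probability at least $h^l$, each of the first $l$ steps satisfies $X^{(k)}<-h$ and $|X|\le L$. In that case $\tau_k(x)>l$, and the remaining distance $x':=x-S_l^{(k)}$ is at least $lh\ge x_0$. Moreover, $S_l^{(j)}\ge-lL\ge-Kx'$ for all $j<k$.

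Now apply \eqref{eq:high} to the subsequent steps, with level $x'$. With conditional probability at least $c$, either $\tau_k(x)=\infty$ or $S^{(j)}_{\tau_k(x)}\ge0$ for all $j<k$. The probability in \eqref{eq:r} is thus at most $1-ch^l$. Taking the maximum over $k$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ} I.J.B.F. Adan, J. Wessels and W.H.M. Zijm. A compensation approach for two-dimensional Markov processes. \emph{Adv. Appl. Probab.} \textbf{25}, 783--817, 1993.

\bibitem{ACLW} H. Albrecher, E.C.K. Cheung, H. Liu and J.-K. Woo. A bivariate Laguerre expansions approach for joint ruin probabilities in a two-dimensional insurance risk process. \emph{Insurance Math. Econom.} \textbf{106}, 96--118, 2022.

\bibitem{APP} F. Avram, Z. Palmowski and M. Pistorius. A two-dimensional ruin problem on the positive quadrant. \emph{Insurance Math. Econom.} \textbf{42}, 227--234, 2008.

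\bibitem{BCR} A.L. Badescu, E.C.K. Cheung and L. Rabehasaina. A two-dimensional risk model with proportional reinsurance. \emph{J. Appl. Probab.} \textbf{48}, 749--765, 2011.

\bibitem{BBR} E.S. Badila, O.J. Boxma and J.A.C. Resing. Two parallel insurance lines with simultaneous arrivals and risks correlated with inter-arrival times. arXiv:1405.6370, 2014.

\bibitem{BBRW} E.S. Badila, O.J. Boxma, J.A.C. Resing and E.M.M. Winands. Queues and risk models with simultaneous arrivals. \emph{Adv. Appl. Probab.} \textbf{46}, 812--831, 2014.

\bibitem{Cohen} J.W. Cohen. \emph{Analysis of Random Walks}. IOS Press, Amsterdam, 1992.

\bibitem{DDR} K. D\c ebicki, A.B. Dieker and T. Rolski. Quasi-product forms for L\'evy-driven fluid networks. \emph{Math. Oper. Res.} \textbf{32}, 629--647, 2007.

\bibitem{DH} R.G. Douglas and R. Howe. On the $C^*$-algebra of Toeplitz operators on the quarter-plane. \emph{Trans. Amer. Math. Soc.} \textbf{158}, 203--217, 1971.

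\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, New York, 1971.

\bibitem{GS} P. Greenwood and M. Shaked. Fluctuations of random walk in $R^d$ and storage systems. \emph{Adv. Appl. Probab.} \textbf{9}, 566--587, 1977.

\bibitem{HRT} V.H. Hoang, K. Raschel and P. Tarrago. Harmonic functions for singular quadrant walks. \emph{Indag. Math.} \textbf{34}, 936--972, 2023.

\bibitem{KK} V.F. Kadankov and T.V. Kadankova. On the distribution of the time of the first exit from an interval and the value of a jump over the boundary for processes with independent increments and random walks. \emph{Ukrainian Math. J.} \textbf{57}, 1590--1620, 2005.

\bibitem{KB} O. Kella and O.J. Boxma. Synchronized L\'evy queues. arXiv:1911.03672, 2019.

\bibitem{Kem} J.H.B. Kemperman. A Wiener-Hopf type method for a general random walk with a two-sided boundary. \emph{Ann. Math. Statist.} \textbf{34}, 1168--1193, 1963.

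\bibitem{Kingman} J.F.C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika} \textbf{49}, 315--324, 1962.

\bibitem{Spitzer} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} \textbf{82}, 323--339, 1956.

\bibitem{Strang} G. Strang. Toeplitz operators in a quarter-plane. \emph{Bull. Amer. Math. Soc.} \textbf{76}, 1303--1307, 1970.

\end{thebibliography}
\end{document}
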